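\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\card}[1]{\left| #1 \right|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cmincuts}{\textsc{counting mincuts}}

\begin{document}

\title{Counting small minimum $(S,T)$-cuts in single-exponential time on directed and undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Counting small minimum $(S,T)$-cuts in single-exponential time}
\institute{}
\maketitle

\begin{abstract}
Counting minimum $(S,T)$-cuts is \#P-complete. Earlier algorithms parameterized by the cut size $p$ concern undirected graphs. We count the minimum edge or vertex $(S,T)$-cuts of any directed or undirected graph with $n$ vertices and $m$ edges in time $5^pp^{O(1)}n+O(pm)$. For edge cuts in undirected graphs, we lower the base from $5$ to $1.503$. Under the Exponential Time Hypothesis, no variant can be solved in time $2^{o(p)}n^{O(1)}$.

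The general algorithm embeds the cuts in a region of $\R^p$ and sweeps a family of at most $5^p$ monotone curves, indexed by degree sequences of trees. It also counts the ideals of a poset of width $w$ in time $O^*(5^w)$. Both algorithms yield uniform samplers.
\end{abstract}

\section{Introduction}

Minimum cuts govern the reliability of a network. When links fail independently with a small probability, the chance that the sources lose contact with the targets is, to first order, proportional to the number of minimum cuts between them~\cite{BaPr83}. One such cut is found in polynomial time, but Provan and Ball~\cite{PrBa83} proved that counting them is \#P-complete. We study the four standard variants of this problem, parameterized by the size $p$ of a minimum cut.

\begin{definition}[Counting mincuts]
~

\textbf{Input:} A directed or undirected graph $G=(V,E)$ with $n$ vertices and $m$ edges, and disjoint sets $S,T\subseteq V$.

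\textbf{Output:} The number of minimum edge (or vertex) $(S,T)$-cuts.
\end{definition}

Berg\'e, Mouscadet, Rimmel and Tomasik~\cite{BMRT19} solved the undirected edge variant in time $O(2^{p(p+2)}pmn^3)$. They asked for a smaller exponent and a smaller polynomial factor, and left vertex cuts and directed graphs open. Berg\'e, Bouaziz, Rimmel and Tomasik~\cite{BBRT23} then obtained $2^{O(p\log p)}n^{O(1)}$ for undirected vertex cuts, hence also for undirected edge cuts.

Two other lines of work bear on undirected graphs. Anand, Kipouridis and W\k{e}grzycki~\cite{AKW26} count the vertex sets of each cardinality with $k$ boundary edges in time $2^{O(k)}n^{O(1)}$, and report an independent result of Kumabe. Attaching large cliques of different sizes to the terminals turns this into a $2^{O(p)}n^{O(1)}$ algorithm for the undirected edge variant. Moreover, a dynamic program going back to Feige and Mahdian~\cite{FeMa06} finds undirected minimum vertex cuts of a prescribed weight in single-exponential time~\cite[Lemma~8]{KNRSSS26}. We therefore regard a bound $2^{O(p)}n^{O(1)}$, with an unspecified base, as essentially known for undirected graphs.

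These methods use small cuts as interfaces between parts of the graph. In a directed graph, any number of arcs may cross a minimum cut backwards, and we know of no published FPT algorithm for counting in this case. The closest tool is twin-width: posets of width $p$ have twin-width $O(p)$~\cite{BaHl21}, but the dynamic programs of~\cite{BGKTW21}, adapted to our problem, would examine $2^{O(p\log p)}$ sets per vertex. Our main result is a single-exponential bound for all variants, linear in the size of the graph.

\begin{theorem}\label{th:general}
The minimum edge or vertex $(S,T)$-cuts of a directed or undirected graph can be counted deterministically in time $5^pp^{O(1)}n+O(pm)$.
\end{theorem}

For the variant studied in~\cite{BMRT19}, the base can be taken well below $2$.

\begin{theorem}\label{th:undirected}
The minimum edge $(S,T)$-cuts of an undirected graph can be counted deterministically in time $1.503^pp^{O(1)}n+O(pm)$.
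\end{theorem}

A short reduction shows that the exponent has the right order. We do not claim that the two bases are optimal.

\begin{theorem}\label{th:lower}
Unless the Exponential Time Hypothesis (ETH) fails, none of the four variants of \cmincuts\ can be solved in time $2^{o(p)}(n+m)^{O(1)}$.
\end{theorem}

Both algorithms start from the residual-graph description of minimum cuts due to Picard and Queyranne~\cite{PiQu80}. For Theorem~\ref{th:general}, we write a cut as a point $y$ satisfying inequalities $y_j\le f_{ij}(y_i)$, where the $f_{ij}$ are increasing homeomorphisms of $\R$. We fix some coordinates, slide them together, and maintain the number of ways to choose the others. This number changes only when a further coordinate becomes tight against the fixed ones, so the fixed coordinates are always held together by a tree of tight inequalities. There are $2^{\Theta(p\log p)}$ trees, but their out-degrees alone determine the curve along which they slide. This leaves at most $5^p$ curves.

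Some ingredients have precedents. When the $f_{ij}$ are translations, the description of such trees by degree sequences is due to Postnikov~\cite[Section~12]{Po09}. The existence of our curves is a case of the equilibrium flow problem of Galichon, Samuelson and Vernet~\cite{GSV22}. Chan~\cite{Ch13} eliminates variables under monotone constraints by prefix sums, in fixed dimension. We prove all the statements of this kind that we need. Theorem~\ref{th:undirected} sweeps a chain of minimum cuts, as in~\cite{FeMa06,MaORa13}; the new point is the bound on the number of states.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:framework} builds the curves. Sections~\ref{sec:directed}, \ref{sec:undirected} and~\ref{sec:lower} prove Theorems~\ref{th:general}, \ref{th:undirected} and~\ref{th:lower}. Section~\ref{sec:sampling} deals with sampling, and we end with open questions.

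\section{Definitions and notation}\label{sec:prelim}

\textbf{Complexity.} We write $[p]=\set{1,\ldots,p}$, and $O^*$ hides factors polynomial in the input size. We work on a word RAM whose words have $\Omega(\log(n+m))$ bits and can address the memory used. An arithmetic operation on numbers of $p^{O(1)}\log n$ bits thus takes time $p^{O(1)}$. Under ETH, a maximum independent set of a graph with $n'$ vertices and $m'$ edges cannot be found in time $2^{o(n'+m')}$~\cite{IPZ01}, nor can its size be computed in that time.

\textbf{Cuts.} An edge $(S,T)$-cut is a set of edges meeting every path from $S$ to $T$. A vertex $(S,T)$-cut is a subset of $V\setminus(S\cup T)$ with the same property; in that variant no edge goes from $S$ to $T$. Parallel edges are allowed. We merge $S$ into a vertex $s$ and $T$ into a vertex $t$. We assume $p\ge1$, as otherwise the answer is $1$.

\textbf{Networks.} A \emph{network} is a digraph with terminals $s,t$ and a set of \emph{deletable} arcs. Its cuts may only use deletable arcs. It comes with $p$ arc-disjoint $(s,t)$-paths $Q_1,\ldots,Q_p$, its \emph{Menger's paths}, where $p$ is the minimum size of a cut.

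A directed edge instance is a network in which all arcs are deletable. For a vertex instance, we first replace each undirected edge by two opposite arcs. We then split each nonterminal vertex $v$ into a deletable arc $(v^-,v^+)$, and turn each arc $(u,v)$ into an undeletable arc $(u^+,v^-)$, terminals being left unsplit. In both cases the paths exist by Menger's theorem and are found in time $O(p(n+m))$~\cite{FoFu56}.

\textbf{Posets.} An \emph{antichain} is a set of pairwise incomparable elements, and the \emph{width} is the largest size of an antichain. An \emph{ideal} is a downward closed set.

\textbf{Zeros of continuous maps.} We use the Poincar\'e--Miranda theorem~\cite{Ku97}. Let $\Phi$ be a continuous map from a box $\prod_{i=1}^q[\alpha_i,\beta_i]$ to $\R^q$. If, for every $i$, we have $\Phi_i\ge0$ on the face $y_i=\alpha_i$ and $\Phi_i\le0$ on the face $y_i=\beta_i$, then $\Phi$ has a zero.

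\section{Framework: cut poset and rigid configurations}\label{sec:framework}

We turn the minimum cuts of a network into antichains, and then into points of a region of $\R^p$. We then describe the curves followed by the algorithm.

\subsection{Construction of the cut poset}

The \emph{residual graph} $R$ contains all arcs of the network except the deletable arcs of Menger's paths, together with the reverse of every arc of these paths. For deletable arcs $a,b$ of Menger's paths, write $a\prec b$ if the head of $a$ is reachable in $R$ from the tail of $b$. Let $P$ be the set of these arcs with $a\not\prec a$, and let $C_i=P\cap Q_i$.

\begin{lemma}\label{le:poset}
The relation $\prec$ is a strict partial order on $P$, each $C_i$ is a chain, and the minimum cuts are exactly the antichains of size $p$. After a preprocessing in time $O(p(n+m))$, two elements are compared in constant time.
\end{lemma}
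\begin{proof}
Menger's paths can be walked backwards in $R$. This gives both transitivity and $a\prec b$ when $a$ comes before $b$ on some $Q_i$.

A minimum cut $X$ consists of one arc of each $Q_i$. Let $A$ be the set of vertices reachable from $s$ once $X$ is deleted. Only arcs of $X$ leave $A$. So each $Q_i$ leaves $A$ through its arc of $X$ and never comes back. Hence no arc of $R$ leaves $A$, and $A$ contains all tails and no head of $X$. Thus $X$ is an antichain of $P$.

Conversely, an antichain $X$ of size $p$ has one arc on each $Q_i$. Let $A$ be the set reachable in $R$ from the tails of $X$. It contains no head of $X$, so it meets each $Q_i$ exactly in the part before the arc of $X$. In particular $s\in A$ and $t\notin A$. An arc of the network leaving $A$ is not in $R$. It is therefore on a Menger's path, and belongs to $X$. So $X$ is a cut.

The sets reachable in $R$ from the successive vertices of $Q_j$ are nested. One incremental search thus labels each vertex with the first position of $Q_j$ from which it is reachable. These labels decide $a\prec b$ for every $b$ on $Q_j$.\qed
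\end{proof}

\subsection{Interpolation of the order}

Until the end of Section~\ref{subsec:algo}, $P$ is any poset with $N$ elements, partitioned into chains $C_1,\ldots,C_p$, with constant-time comparisons. By scanning each pair of chains, we compute for all $a$ and $j$ the last element of $C_j$ below $a$ and the first one above $a$. We then sort the elements by their number of predecessors. In total time $O(pN)$, this identifies $P$ with $[N]$ so that $a\prec b$ implies $a<b$.

The next lemma extends the order to real numbers. We let $f_{ii}$ be the identity.

\begin{lemma}\label{le:maps}
There are increasing homeomorphisms $f_{ij}$ of $\R$, for $i\ne j$, such that:
\begin{enumerate}
\item[(a)] $x<f_{ij}(x)\le x+N$;
\item[(b)] for $a\in C_i$ and $b\in C_j$, we have $f_{ij}(a)<b$ if $a\prec b$, and $f_{ij}(a)>b$ otherwise;
\item[(c)] $f_{jk}(f_{ij}(x))>f_{ik}(x)$ whenever $i\ne j$ and $j\ne k$.
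\end{enumerate}
After a preprocessing in time $O(pN)$, $f_{ij}(x)$ and $f_{ij}^{-1}(x)$ are computed with $O(1)$ arithmetic operations for $\card{x}\le4N$. If $Dx$ is an integer, these two values are multiples of $1/(20ND)$.
\end{lemma}
\begin{proof}
Let $\varepsilon=1/(10N)$. For $a\prec b$, let
\[
\varphi_{ab}(x)=\max\set{b-\tfrac14+\varepsilon x,\ \left(x-a-\tfrac14\right)/\varepsilon}.
\]
Define $f_{ij}(x)$ as the minimum of $x+N$ and of all $\varphi_{ab}(x)$ with $a\in C_i$, $b\in C_j$, $a\prec b$. It is a minimum of finitely many increasing homeomorphisms, hence is one itself. The inequality $y\ge\varphi_{ab}(x)$ is equivalent to
\begin{equation}\label{eq:hinge}
x-\varepsilon y\le a+\tfrac14\quad\mbox{and}\quad y-\varepsilon x\ge b-\tfrac14,
\end{equation}
and it is strict when both of these are strict.

(a) Inequalities~\eqref{eq:hinge} give $(1+\varepsilon)(y-x)\ge b-a-\frac12>0$. So $\varphi_{ab}(x)>x$.

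(b) If $a\prec b$, then $(x,y)=(a,b)$ satisfies~\eqref{eq:hinge} strictly, so $f_{ij}(a)<b$. Conversely, let $f_{ij}(a)\le b$. As $a+N>b$, we have $b\ge\varphi_{a'b'}(a)$ for some $a'\prec b'$ with $a'\in C_i$, $b'\in C_j$. By~\eqref{eq:hinge} and integrality, $a\le a'$ and $b'\le b$. Hence $a\prec b$.

(c) Let $y=f_{ij}(x)$ and $z=f_{jk}(y)$, so that $x<y<z$. If $k=i$ or $z>x+N$, we are done. Otherwise $y=\varphi_{ab}(x)$ and $z=\varphi_{b'c}(y)$, with $a\in C_i$, $b,b'\in C_j$ and $c\in C_k$. Then
\[
b-\tfrac14+\varepsilon x\le y\le b'+\tfrac14+\varepsilon z,
\]
so $b-b'\le\frac12+\varepsilon N<1$. Thus $a\prec b\preceq b'\prec c$. Moreover $x-\varepsilon z<x-\varepsilon y\le a+\frac14$ and $z-\varepsilon x>z-\varepsilon y\ge c-\frac14$. Therefore $z>\varphi_{ac}(x)\ge f_{ik}(x)$.

Now let $\card{x}\le4N$. If $a\le x-1$, then $\varphi_{ab}(x)>x+N$. If $a\ge x$, then $\varphi_{ab}(x)=b-\frac14+\varepsilon x$. So it suffices to examine the first two elements $a>x-1$ of $C_i$, each with the first element of $C_j$ above it. They are read from a table indexed by $\lfloor x\rfloor$. Symmetrically, $f_{ij}^{-1}(x)$ is the maximum of $x-N$ and of the numbers $\min\{a+\frac14+\varepsilon x,\,(x-b+\frac14)/\varepsilon\}$. Only the last two elements $b<x+1$ of $C_j$ matter, each with the last element of $C_i$ below it. The claim on denominators follows from these formulas.\qed
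\end{proof}

\subsection{Rigid configurations}

\begin{definition}[Configuration]
Let $\emptyset\ne K\subseteq[p]$. A \emph{configuration} on $K$ is a point $y\in\R^K$ such that $y_j\le f_{ij}(y_i)$ for all distinct $i,j\in K$. The arc $(i,j)$ is \emph{tight} for $y$ if equality holds.
\end{definition}

By Lemma~\ref{le:maps}(c), no index has both an entering and a leaving tight arc. For $k\notin K$, define
\[
\ell_k(y)=\max_{i\in K}f_{ki}^{-1}(y_i)\quad\mbox{and}\quad u_k(y)=\min_{i\in K}f_{ik}(y_i).
\]
Let $(y,x)$ denote $y$ extended by $y_k=x$. It is a configuration if and only if $\ell_k(y)\le x\le u_k(y)$. We always have $\ell_k(y)<u_k(y)$, since $y_j\le f_{ij}(y_i)<f_{kj}(f_{ik}(y_i))$ for all $i,j\in K$.

\begin{definition}[Profile, rigid configuration]
A \emph{profile} on $K$ is a vector $d$ of nonnegative integers, indexed by $K$, with sum $\card{K}-1$. A configuration is \emph{$d$-rigid} if some of its tight arcs form a spanning tree of $K$ (ignoring orientations) in which each $i$ has out-degree $d_i$. The set of $d$-rigid configurations is denoted by $\Gamma(K,d)$.
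\end{definition}

The number of pairs $(K,d)$ is
\begin{equation}\label{eq:pairs}
\sum_{q=1}^p\binom{p}{q}\binom{2q-2}{q-1}\le\sum_{q=0}^p\binom pq4^q=5^p.
\end{equation}
We write $d(U)=\sum_{i\in U}d_i$. The next two lemmas show that $\Gamma(K,d)$ is a curve.

\begin{lemma}\label{le:unique}
If $y,y'\in\Gamma(K,d)$ and $y_i>y'_i$ for some $i$, then $y_i>y'_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $U=\set{i:y_i>y'_i}$ and suppose that $U\ne K$. If $(i,j)$ is tight for $y$ and $i\in U$, then $y'_j\le f_{ij}(y'_i)<f_{ij}(y_i)=y_j$, so $j\in U$. The $d(U)$ arcs of the tree of $y$ with tail in $U$ thus form a forest on $U$, and $d(U)\le\card{U}-1$.

If $(i,j)$ is tight for $y'$ and $i\notin U$, then $y_j\le f_{ij}(y_i)\le f_{ij}(y'_i)=y'_j$, so $j\notin U$. The tree of $y'$ thus gives $d(K\setminus U)\le\card{K\setminus U}-1$. Adding the two inequalities yields $d(K)\le\card{K}-2$, a contradiction.\qed
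\end{proof}

\begin{lemma}\label{le:exist}
For every profile $d$ on $K$, every $r\in K$ and every $x\in\R$, there is $y\in\Gamma(K,d)$ with $y_r=x$.
\end{lemma}
\begin{proof}
Let $q=\card{K}$; the case $q=1$ is trivial. Put $c_i=d_i-1+1/q$. Then $c(K)=0$ and $\card{c_i}<q$. If $\emptyset\ne U\subsetneq K$, then $c(U)$ is not an integer, so $c(U)\ne0$. We first find a configuration whose tight arcs carry a nonnegative flow with net outflow $c_i$ at each $i$.

For $\lambda\ge q$ and $y\in\R^K$, set
\[
g_{ij}(y)=\lambda\max\set{0,\,y_j-f_{ij}(y_i)},\qquad\Phi_i(y)=\sum_{j\ne i}\left(g_{ij}(y)-g_{ji}(y)\right)-c_i.
\]
By Lemma~\ref{le:maps}(a), $g_{ij}(y)>0$ implies $y_i<y_j$. Fix $y_r=x$ and let the other coordinates range over $[x-N-1,x+N+1]$. If $y_i$ is at its lower bound, no flow enters $i$ and $g_{ir}\ge\lambda$, so $\Phi_i>0$. If $y_i$ is at its upper bound, no flow leaves $i$ and $g_{ri}\ge\lambda$, so $\Phi_i<0$. The Poincar\'e--Miranda theorem gives a point where $\Phi_i=0$ for all $i\ne r$. There $\Phi_r=0$ as well, because the $\Phi_i$ sum to zero.

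The flow $g$ at this point is acyclic, so $g_{ij}\le\sum_k\card{c_k}$. Let $\lambda\to\infty$ along a sequence for which the points and the flows converge. The violations $g_{ij}/\lambda$ tend to zero, so the limit point $y$ is a configuration. An arc with positive limit flow is violated for all large $\lambda$, so it is tight for $y$. This is the flow we wanted.

By shifting flow around undirected cycles, we may assume that its support is a forest. Each component $U$ has $c(U)=0$, so the support is a spanning tree. Let $i$ have out-degree $\delta\ge1$ in this tree. No tight arc enters $i$, so deleting $i$ leaves exactly $\delta$ subtrees $U_1,\ldots,U_\delta$, and $i$ sends positive flow into each. Thus $c(U_h)<0$, which gives $d(U_h)\le\card{U_h}-1$. Consequently
\[
d_i=q-1-\sum_{h=1}^{\delta}d(U_h)=\sum_{h=1}^{\delta}\left(\card{U_h}-d(U_h)\right)\ge\delta.
\]
Every out-degree is therefore at most the corresponding entry of $d$. Both vectors sum to $q-1$, so they are equal.\qed
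\end{proof}

By Lemmas~\ref{le:unique} and~\ref{le:exist}, the set $\Gamma(K,d)$ is totally ordered, and each coordinate is an increasing bijection from it onto $\R$. An increasing bijection of $\R$ is continuous. So, whichever coordinate parameterizes $\Gamma(K,d)$, the other coordinates and the functions $\ell_k,u_k$ are increasing homeomorphisms of $\R$.

The curves are linked by the addition of leaves. Let $\mathbf{e}_i$ be the $i$-th unit vector, and extend $d$ by $d_k=0$. For $y\in\Gamma(K,d)$ and $k\notin K$, we have
\begin{equation}\label{eq:leaf}
\begin{aligned}
(y,\ell_k(y))&\in\Gamma(K\cup\set{k},d+\mathbf{e}_k),\\
(y,u_k(y))&\in\Gamma(K\cup\set{k},d+\mathbf{e}_i)\quad\mbox{for each $i\in K$ with $f_{ik}(y_i)=u_k(y)$.}
\end{aligned}
\end{equation}

\begin{lemma}\label{le:table}
Given $r\in[p]$ and $x\in[-N,2N]$, the points with $y_r=x$ of all curves $\Gamma(K,d)$, $r\in K$, are computed with $5^pp^{O(1)}$ arithmetic operations.
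\end{lemma}
\begin{proof}
We fill a table indexed by $(K,d)$ in order of increasing $\card{K}$. We start from $K=\set{r}$ and apply~\eqref{eq:leaf} to every entry, in all possible ways. By Lemma~\ref{le:unique}, two points written in the same entry are equal.

Every entry is reached. Indeed, let $\card{K}\ge2$ and let $y$ be the required point, which exists by Lemma~\ref{le:exist}. Its tree has a leaf $k\ne r$. Deleting $k$ leaves a rigid configuration $y'$, and the tight arc at $k$ shows that $y$ arises from $y'$ by~\eqref{eq:leaf}.

All coordinates are within $N$ of $x$, so the evaluation procedure of Lemma~\ref{le:maps} applies. The bound follows from~\eqref{eq:pairs}.\qed
\end{proof}

\section{Counting minimum $(S,T)$-cuts in directed graphs}\label{sec:directed}

We count the antichains of size $p$ in $P$ by sweeping each curve once.

\subsection{Windows and completions}

Several bounds $\ell_k,u_k$ may reach elements of $P$ at the same point of a curve. Half-open intervals let us treat these events one at a time.

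\begin{definition}[Window, completion]
Let $y$ be a configuration on $K$ and $0\le h\le p$. The \emph{$h$-window} of $k\notin K$ is $[\ell_k(y),u_k(y))$ if $k\le h$, and $(\ell_k(y),u_k(y)]$ if $k>h$. An \emph{$h$-completion} of $y$ is an antichain $\set{a_k:k\notin K}$ in which each $a_k$ belongs to $C_k$ and to the $h$-window of $k$. The number of $h$-completions is $\nu_h(y)$.
\end{definition}

For $K=[p]$ we have $\nu_h(y)=1$. By Lemma~\ref{le:maps}(b), elements $a\in C_k$ and $b\in C_j$ with $j\ne k$ satisfy the following property.
\begin{itemize}
\item[$(\ast)$] The element $b$ differs from both $f_{jk}^{-1}(a)$ and $f_{kj}(a)$, and it lies between them if and only if $a$ and $b$ are incomparable.
\end{itemize}
Viewing each $a\in C_1$ as a configuration on $\set{1}$, we conclude that the number of antichains of size $p$ is
\begin{equation}\label{eq:total}
\sum_{a\in C_1}\nu_0(a).
\end{equation}

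\begin{lemma}\label{le:jump}
Let $y$ be a configuration on $K$. If $k\in K$, then $\nu_{k-1}(y)=\nu_k(y)$. If $k\notin K$, then
\begin{equation}\label{eq:jump}
\nu_{k-1}(y)=\nu_k(y)+\mathbf{1}_{u_k(y)\in C_k}\,\nu_k\big((y,u_k(y))\big)-\mathbf{1}_{\ell_k(y)\in C_k}\,\nu_k\big((y,\ell_k(y))\big).
\end{equation}
\end{lemma}
\begin{proof}
Passing from $h=k$ to $h=k-1$ changes only the window of $k$, if there is one. That window gains $u_k(y)$ and loses $\ell_k(y)$. Let $a$ be one of these two numbers, and suppose that $a\in C_k$. For $j\notin K\cup\set{k}$, the $k$-window of $j$ for $(y,a)$ is its $k$-window for $y$ intersected with a half-open interval with ends $f_{jk}^{-1}(a)$ and $f_{kj}(a)$. By $(\ast)$, this removes exactly the elements of $C_j$ comparable with $a$. So $\nu_k((y,a))$ is the number of completions gained or lost with $a_k=a$.\qed
\end{proof}

\begin{definition}[Mark]
The \emph{marks} of an index $i$ are the numbers $f_{ik}^{-1}(a)$ and $f_{ki}(a)$, for $k\in[p]$ and $a\in C_k$. A point $y\in\Gamma(K,d)$ is \emph{marked} if $y_i$ is a mark of $i$ for some $i\in K$.
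\end{definition}

Each index $i$ has at most $2N$ marks. They lie in $[-N,2N]$ and include the elements of $C_i$. So a curve has at most $2pN$ marked points.

\begin{lemma}\label{le:sweep}
Let $K\ne[p]$. The first marked point $y$ of $\Gamma(K,d)$ satisfies $\nu_p(y)=0$. Consecutive marked points $y<y'$ satisfy $\nu_p(y')=\nu_0(y)$.
\end{lemma}
\begin{proof}
Let $k\notin K$. A point at which $\ell_k$ or $u_k$ belongs to $C_k$ is marked, and both functions are increasing bijections from the curve onto $\R$. Hence, at the first marked point $y$, no element of $C_k$ is smaller than $u_k(y)$, and $\nu_p(y)=0$.

For consecutive marked points, $C_k$ avoids the open intervals $(\ell_k(y),\ell_k(y'))$ and $(u_k(y),u_k(y'))$. So $(\ell_k(y),u_k(y)]$ and $[\ell_k(y'),u_k(y'))$ contain the same elements of $C_k$.\qed
\end{proof}

\subsection{Description of the algorithm}\label{subsec:algo}

The algorithm has four steps.
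\begin{enumerate}
\item For each index $i$, list its marks in increasing order, by merging $2p$ sorted lists.
\item Apply Lemma~\ref{le:table} to every index and each of its marks. For each curve $\Gamma(K,d)$, this gives $\card{K}$ sorted lists of marked points. Merge them and remove duplicates.
\item Treat the curves in order of decreasing $\card{K}$. For $K=[p]$, all values $\nu_h$ are $1$. Otherwise, visit the marked points $y$ in increasing order. Obtain $\nu_p(y)$ from Lemma~\ref{le:sweep}, then $\nu_{p-1}(y),\ldots,\nu_0(y)$ from Lemma~\ref{le:jump}. For each $i\in K$ with $y_i\in C_i$, store these values under the key $(K,d,i,y_i)$.
\item Return the sum~\eqref{eq:total}.
\end{enumerate}

\begin{theorem}\label{th:antichains}
Given a poset with $N$ elements, a partition into $p$ chains and constant-time comparisons, the antichains of size $p$ are counted in time $5^pp^{O(1)}N$.
\end{theorem}
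\begin{proof}
For correctness, it remains to check that the values needed in~\eqref{eq:jump} are available. Each concerns a point $(y,a)$ with $a\in C_k$ and $a\in\set{\ell_k(y),u_k(y)}$. By~\eqref{eq:leaf}, this point lies on a curve $\Gamma(K\cup\set{k},d')$, where $d'$ is computed from $y$ and $d$. It is marked, and it is the only point of that curve with $k$-th coordinate $a$. So its values have already been stored under $(K\cup\set{k},d',k,a)$.

Step~2 calls Lemma~\ref{le:table} at most $2pN$ times. Step~3 visits at most $5^p\cdot2pN$ points, with $p^{O(1)}$ operations each. Pairs $(K,d)$ are located in a trie of depth $p$. Every coordinate or window bound is obtained from an integer by at most $p+1$ applications of maps $f_{ij}^{\pm1}$. By Lemma~\ref{le:maps}, it is a rational number with $O(p\log(2N))$ bits. The counts are at most $N^p$. Thus each operation takes time $p^{O(1)}$.\qed
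\end{proof}

The poset of Lemma~\ref{le:poset} has $N\le pn$ elements. Theorem~\ref{th:antichains} therefore proves Theorem~\ref{th:general} for directed edge cuts and for both vertex variants. The remaining variant is covered by Theorem~\ref{th:undirected}.

\subsection{Ideals and arbitrary capacities}

\begin{corollary}\label{co:ideals}
The ideals of a poset of width $w$ are counted in time $O^*(5^w)$.
\end{corollary}
\begin{proof}
A partition into $w$ chains exists by Dilworth's theorem and is found by bipartite matching. Turn each chain $a_1\prec\cdots\prec a_r$ into a path $s,a_1,\ldots,a_r,t$ of deletable arcs. Add an undeletable arc $(b,a)$ whenever $a\prec b$. Deleting one arc from each path selects a prefix of each chain, and it gives a cut exactly when the union of these prefixes is an ideal. The minimum cuts of this network thus have size $w$ and correspond to the ideals. Apply Lemma~\ref{le:poset} and Theorem~\ref{th:antichains}.\qed
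\end{proof}

With capacities, the parameter can be the number of arcs of a cut rather than its total capacity.

\begin{corollary}
Let $G$ be a digraph with positive rational capacities, in which every $(S,T)$-cut of minimum capacity has at most $w$ arcs. These cuts are counted in time $O^*(5^w)$.
\end{corollary}
\begin{proof}
Take a maximum flow which is a sum of flows along $(s,t)$-paths, and let $U$ be the set of vertices of these paths. By~\cite{PiQu80}, a minimum cut is the set of arcs leaving a set $A$, where $s\in A$, $t\notin A$ and no residual arc leaves $A$; all such sets $A$ give minimum cuts. Every arc of the cut carries flow, and each flow path contains exactly one of them. So the cut and $A\cap U$ determine each other.

Let $P$ consist of the strong components of the residual graph that meet $U$, except those of $s$ and $t$. Order it so that a component lies above those it reaches. Every vertex of $U$ reaches $s$ and is reachable from $t$, so the sets $A\cap U$ correspond to the ideals of $P$.

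Consider the ideal generated by an antichain. Each member of the antichain is left by an arc carrying flow. Its head lies in a higher component or in that of $t$, hence outside $A$. The corresponding cut thus has at least as many arcs as the antichain has members. So $P$ has width at most $w$, and Corollary~\ref{co:ideals} applies.\qed
\end{proof}

\section{Counting minimum edge $(S,T)$-cuts in undirected graphs}\label{sec:undirected}

\subsection{Reduction to a union of paths}

Let $G$ be undirected. We discard the components not containing $s$, so that $G$ is connected. Take edge-disjoint paths $Q_1,\ldots,Q_p$, oriented from $s$ to $t$. Let $R$ contain the reverse of each of their edges, and both orientations of every other edge.

As $G$ is connected, each minimum cut is the boundary of a unique set $A$ with $s\in A$ and $t\notin A$. Such a set has exactly $p$ boundary edges if and only if each $Q_j$ crosses it once and no other edge crosses it. Equivalently, no arc of $R$ leaves $A$.

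Contract the strong components of $R$. All edges outside Menger's paths disappear, and we obtain an acyclic digraph which is the arc-disjoint union of $p$ paths from $s$ to $t$. Next, replace each maximal subpath whose internal vertices lie on a single $Q_j$ by one arc $e$, with weight $\omega(e)$ equal to the length of the subpath. Call the result $H$. Every vertex of $H$ other than $s,t$ lies on at least two of the paths.

A vertex set of $H$ is \emph{closed} if it contains $s$, avoids $t$, and contains the predecessors of all its vertices. An arc $e$ leaving a closed set can be cut in $\omega(e)$ places. So the number of minimum cuts of $G$ is
\begin{equation}\label{eq:closed}
\sum_{A\text{ closed}}\ \prod_{e\text{ leaving }A}\omega(e).
\end{equation}

\subsection{Description of the algorithm}

Let $s=v_0,v_1,\ldots,v_q=t$ be a topological order of $H$, and $V_h=\set{v_0,\ldots,v_h}$. The \emph{trace} at step $h$ of a closed set $A\subseteq V_h$ is the set of indices $j$ such that the last vertex of $Q_j$ in $V_h$ belongs to $A$. Let $D_h(J)$ be the sum, over the closed sets $A\subseteq V_h$ with trace $J$, of the product of the weights of the arcs from $A$ to $V_h\setminus A$. The only nonzero value at step $0$ is $D_0([p])=1$.

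Let $B$ index the paths through $v_{h+1}$. For $j\in B$, let $e_j$ be the arc of $Q_j$ entering $v_{h+1}$; its tail is the last vertex of $Q_j$ in $V_h$. Each nonzero value $D_h(J)$ contributes in at most two ways.
\begin{itemize}
\item We leave $v_{h+1}$ out of $A$. This adds $D_h(J)\prod_{j\in J\cap B}\omega(e_j)$ to $D_{h+1}(J\setminus B)$.
\item If $B\subseteq J$ and $v_{h+1}\ne t$, we put $v_{h+1}$ in $A$. This adds $D_h(J)$ to $D_{h+1}(J)$.
\end{itemize}
The sum~\eqref{eq:closed} is $D_q(\emptyset)$. We keep only the nonzero values, in a trie, and spend time $p^{O(1)}$ on each. Since $q<n$ and $H$ is built in time $O(p(n+m))$, the following lemma completes the proof of Theorem~\ref{th:undirected}.

\begin{lemma}\label{le:traces}
At every step there are at most $1.503^p$ distinct traces.
\end{lemma}
\begin{proof}
At step $q$ the only trace is empty. Fix $h<q$, let $z_j$ be the last vertex of $Q_j$ in $V_h$, and let $F=\set{z_1,\ldots,z_p}\setminus\set{s}$. The trace of $A$ is determined by $A\cap F$.

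For each $v\in F$, choose $\alpha(v)$ with $z_{\alpha(v)}=v$, and $\beta(v)\ne\alpha(v)$ such that $Q_{\beta(v)}$ also contains $v$. On the node set $[p]$, draw an arc from $\alpha(v)$ to $\beta(v)$ with label $v$. At most one arc leaves a node $j$, and its label is $z_j$. The labels of the arcs entering $j$ lie on $Q_j$. So they are totally ordered by reachability in $H$, and they strictly precede the label of the arc leaving $j$, if any. The arcs therefore form a forest, directed towards the roots, along which the labels increase.

Define $M(1)=1$ and $M(r)=1+\max_{r_1+r_2=r}M(r_1)M(r_2)$, where $r_1,r_2\ge1$. We claim that closed sets meet the labels of any subtree with $r$ nodes in at most $M(r)$ ways. For $r\ge2$, let $v$ be the latest label entering the root of the subtree. Every other label of the subtree precedes $v$ in $H$, so a closed set containing $v$ contains them all. Deleting the arc $v$ leaves subtrees with $r_1$ and $r_2$ nodes. By induction, the closed sets avoiding $v$ give at most $M(r_1)M(r_2)$ further possibilities. The claim follows.

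Let $\theta=1.503$. We show that $M(r)\le\theta^r-0.04$. For $r\le12$, this is read from the following table, in which $\theta^r$ is rounded down.
\[
\begin{array}{c|cccccccccccc}
r&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
M(r)&1&2&3&5&7&11&16&26&36&56&81&131\\
\theta^r&\,1.5\,&\,2.2\,&\,3.3\,&\,5.1\,&\,7.6\,&\,11.5\,&\,17.3\,&\,26.041\,&\,39.1\,&\,58.8\,&\,88.4\,&\,132.8
\end{array}
\]
For $r\ge13$, we have $\theta^{r_1}+\theta^{r_2}\ge2\theta^{13/2}>28$. By induction,
\[
1+M(r_1)M(r_2)\le\theta^r+1.0016-0.04\cdot28<\theta^r-0.04.
\]
The trees of the forest have $p$ nodes in total, so there are at most $\theta^p$ sets $A\cap F$.\qed
\end{proof}

\section{A lower bound}\label{sec:lower}

We prove Theorem~\ref{th:lower} by interpolation, in the spirit of~\cite{PrBa83}. Let $G'$ be a graph with $n'$ vertices and $m'$ edges, and let $\xi,\zeta$ be positive integers. A \emph{link of weight $\omega$} is a path with $2\omega$ edges and new internal vertices. On the vertex set $\set{s,t}\cup V(G')\cup E(G')$, we build the following routes out of new links:
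\begin{itemize}
\item for each vertex $v$, a route $s,v,t$ with weights $1,\xi$;
\item for each edge $e=uv$, a route $s,u,e,t$ with weights $1,1,1$ and a route $s,v,e,t$ with weights $1,1,\zeta$.
\end{itemize}
The resulting undirected graph is simple. It is the union of $p=n'+2m'$ edge-disjoint $(s,t)$-paths, and $s$ has degree $p$, so its minimum cuts have size $p$.

As in~\eqref{eq:closed}, a minimum cut is specified by a set $U\subseteq V(G')$, a set of edges of $G'[U]$, and a position in each of the $p$ links leaving their union with $\set{s}$. The number of minimum cuts is thus
\[
2^p\sum_{U\subseteq V(G')}\xi^{\card{U}}(1+\zeta)^{\card{E(G'[U])}}.
\]
The values for $1\le\xi\le n'+1$ and $1\le\zeta\le m'+1$ determine this polynomial. Setting $\zeta=-1$ then gives the number of independent sets of $G'$ of each size. All the graphs constructed have polynomial size, so a $2^{o(p)}(n+m)^{O(1)}$ algorithm for undirected edge cuts contradicts ETH.

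For undirected vertex cuts, take the line graph and add two terminals, adjacent to the edges at $s$ and at $t$ respectively. For the directed variants, replace each edge by two opposite arcs. These operations preserve the size and the number of minimum cuts, which proves Theorem~\ref{th:lower}.

\section{Sampling minimum $(S,T)$-cuts}\label{sec:sampling}

Given uniform random integers in prescribed ranges, a uniform minimum cut is produced within the time bounds of Theorems~\ref{th:general} and~\ref{th:undirected}.

In the general case, choose $a\in C_1$ with probability proportional to $\nu_0(a)$. Then recurse on the elements incomparable with $a$, which are covered by $p-1$ chains. The successive probabilities telescope to the inverse of the number of minimum cuts, and there are $p$ calls to the algorithm of Theorem~\ref{th:antichains}.

For undirected edge cuts, walk back from $D_q(\emptyset)$, choosing each transition with probability proportional to its contribution. This selects a closed set with probability proportional to its term in~\eqref{eq:closed}. Then, for each arc $e$ leaving this set, choose uniformly one of the $\omega(e)$ edges that it represents.

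\section{Conclusion}

Under ETH, the best dependence on $p$ is $2^{\Theta(p)}$ for all four variants of \cmincuts, and it is attained with a linear dependence on the size of the graph. This settles the two questions of~\cite{BMRT19}, as well as the extension to directed graphs suggested there. Three questions remain open.
\begin{enumerate}
\item What are the best bases? Our lower bound gives no explicit constant. A base below $5$ in Theorem~\ref{th:antichains} would require avoiding most of the curves counted in~\eqref{eq:pairs}.
\item Both algorithms use exponential space. Is time $2^{O(p)}n^{O(1)}$ achievable in polynomial space?
\item Is it FPT to count the $(S,T)$-cuts of a given size $k$ in a digraph, when $k$ exceeds the minimum? Lemma~\ref{le:poset} does not apply to such cuts.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AKW26} Anand, A., Kipouridis, E., W\k{e}grzycki, K.: Counting over unbreakable decompositions: a single-exponential parameterized algorithm for Minimum Bisection. arXiv:2611.08202 (2026)

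\bibitem{BaHl21} Balab\'an, J., Hlin\v{e}n\'y, P.: Twin-width is linear in the poset width. In: Proc. IPEC, pp. 6:1--6:13 (2021)

\bibitem{BaPr83} Ball, M.O., Provan, J.S.: Calculating bounds on reachability and connectedness in stochastic networks. Networks \textbf{13}(2), 253--278 (1983)

\bibitem{BBRT23} Berg\'e, P., Bouaziz, W., Rimmel, A., Tomasik, J.: On the parameterized complexity of counting small-sized minimum $(S,T)$-cuts. SIAM J. Discrete Math. \textbf{37}(2), 964--996 (2023)

\bibitem{BMRT19} Berg\'e, P., Mouscadet, B., Rimmel, A., Tomasik, J.: Fixed-parameter tractability of counting small minimum $(S,T)$-cuts. In: Proc. WG, LNCS 11789, pp. 79--92 (2019). arXiv:1907.02353

\bibitem{BGKTW21} Bonnet, \'E., Geniet, C., Kim, E.J., Thomass\'e, S., Watrigant, R.: Twin-width III: Max Independent Set, Min Dominating Set, and Coloring. In: Proc. ICALP (2021). arXiv:2007.14161

\bibitem{Ch13} Chan, T.M.: Klee's measure problem made easy. In: Proc. FOCS, pp. 410--419 (2013)

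\bibitem{FeMa06} Feige, U., Mahdian, M.: Finding small balanced separators. In: Proc. STOC, pp. 375--384 (2006)

\bibitem{FoFu56} Ford, L.R., Fulkerson, D.R.: Maximal flow through a network. Canad. J. Math. \textbf{8}, 399--404 (1956)

\bibitem{GSV22} Galichon, A., Samuelson, L., Vernet, L.: The existence of equilibrium flows. arXiv:2209.04426 (2022)

\bibitem{IPZ01} Impagliazzo, R., Paturi, R., Zane, F.: Which problems have strongly exponential complexity? J. Comput. Syst. Sci. \textbf{63}(4), 512--530 (2001)

\bibitem{Ku97} Kulpa, W.: The Poincar\'e--Miranda theorem. Amer. Math. Monthly \textbf{104}(6), 545--550 (1997)

\bibitem{KNRSSS26} Kundu, M., Nandi, S., Rai, A., Sahiba, Saurabh, S., Saxena, R.: Parameterized algorithms for obstruction hitting with exact weight constraint. arXiv:2612.00751 (2026)

\bibitem{MaORa13} Marx, D., O'Sullivan, B., Razgon, I.: Finding small separators in linear time via treewidth reduction. ACM Trans. Algorithms \textbf{9}(4), 30:1--30:35 (2013)

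\bibitem{PiQu80} Picard, J.-C., Queyranne, M.: On the structure of all minimum cuts in a network and applications. Math. Program. Study \textbf{13}, 8--16 (1980)

\bibitem{Po09} Postnikov, A.: Permutohedra, associahedra, and beyond. Int. Math. Res. Not. \textbf{2009}(6), 1026--1106 (2009)

\bibitem{PrBa83} Provan, J.S., Ball, M.O.: The complexity of counting cuts and of computing the probability that a graph is connected. SIAM J. Comput. \textbf{12}(4), 777--788 (1983)

\end{thebibliography}

\end{document}
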